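\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\C\mathrm P}
\newcommand{\cO}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\mathrm{GL}}
\let\phi\varphi
\let\epsilon\varepsilon

\title[Embedding projective manifolds]{On embeddings of projective manifolds in Euclidean spaces with integrable complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every projective manifold of complex dimension $m$ is a complex submanifold of $(\R^{4m+2}, \tilde J)$ for some \emph{integrable} complex structure $\tilde J$. This dimension is optimal, and it is the one obtained by Di Scala, Kasuya and Zuddas without integrability. If $m$ is even or at most three, it can be lowered to $4m$ exactly when the top Segre class vanishes. We also determine which compact complex surfaces embed in a complex manifold diffeomorphic to a Euclidean space. The answer shows that projectivity cannot be dropped.
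\end{abstract}

\maketitle

\section{Introduction}

This article is about compact complex submanifolds of complex manifolds diffeomorphic to $\R^{2n}$. Di Scala, Kasuya and Zuddas \cite{DKZ16} proved that every compact almost complex manifold of real dimension $2m$ has a pseudo-holomorphic embedding in $(\R^{4m+2}, \tilde J)$ for some almost complex structure $\tilde J$, improving on \cite{DV10} and \cite{DZ11}. They also showed that this dimension cannot be lowered in general. Their $\tilde J$ is obtained by homotopy theory and need not be integrable, even if the embedded manifold is a complex manifold. The same is true of the later results of Torres \cite{To18} in codimension two. We prove that for projective manifolds $\tilde J$ can be made integrable, with no increase of the dimension.

The integrable examples that we know of come from special constructions. Calabi and Eckmann \cite{CE53} found complex structures on $\R^{2n}$, $n \geq 3$, containing elliptic curves, and the case of $\R^4$ was settled in \cite{DKZ17}. Further examples arise by removing a point from the recently constructed complex structures on $S^6$, see \cite{Vi26} and its references. We know of no earlier result that allows an arbitrary projective submanifold to be prescribed.

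Below, a \emph{complex structure} is always integrable, and it is \emph{positive} if it induces the standard orientation of $\R^{2n}$. Our main results are as follows.

\begin{theorem}\label{main}
Every projective manifold $M$ of complex dimension $m$ can be holomorphically embedded in $(\R^{4m+2}, \tilde J)$ for some positive complex structure $\tilde J$. In fact, every smooth embedding $M \to \R^{2n}$ with $n \geq 2m+1$ is holomorphic for some positive complex structure on $\R^{2n}$.
\end{theorem}

Let $s(M) = c(M)^{-1}$ be the total Segre class. Following \cite{DKZ16}, put
$$I(M) = -\tfrac12 \langle s_m(M), [M] \rangle.$$
The normal Euler class of an embedding in Euclidean space vanishes, so a holomorphic embedding in $(\R^{2n}, \tilde J)$ with $n \leq 2m$ forces $I(M) = 0$. As $|2I(\CP^m)| = \binom{2m}{m}$, Theorem~\ref{main} is optimal for every $m$.

\begin{theorem}\label{critical}
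Let $M$ be a projective manifold of complex dimension $m$, where $m$ is even or $m \leq 3$. Then $M$ can be holomorphically embedded in $(\R^{4m}, \tilde J)$, for some complex structure $\tilde J$, if and only if $I(M) = 0$.
\end{theorem}

For odd $m \geq 5$ we have not been able to decide whether $I(M) = 0$ is sufficient.

In a larger dimension, one complex structure serves for all $M$ at once.

\begin{corollary}\label{universal}
For each $m$ there is a complex structure on $\R^{6m+2}$ in which every projective manifold of dimension at most $m$ embeds holomorphically. In particular, a single complex structure on $\R^8$ contains all compact Riemann surfaces.
\end{corollary}

One might expect Theorem~\ref{main} to hold for all compact complex manifolds. This is false, however large the ambient dimension is.

\begin{theorem}\label{surfaces}
A compact complex surface $M$ can be holomorphically embedded in $(\R^{2n}, \tilde J)$, for some $n$ and some complex structure $\tilde J$, if and only if $M$ is projective or $c_1^2(M) = c_2(M) = 0$. In this case one can take $2n = 10$, and one can take $2n = 8$ if and only if $c_1^2(M) = c_2(M)$.
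\end{theorem}

Thus a K3 surface embeds if and only if it is projective. The product of a non-projective K3 surface with $\CP^{m-2}$ is a K\"ahler counterexample in each dimension $m \geq 2$.

The $h$-principle reduces all these statements to finding a \emph{holomorphic} vector bundle of small rank that can serve as the normal bundle. The following theorem provides it, and is the main new ingredient. We write $K(M)$ for the Grothendieck ring of algebraic vector bundles.

\begin{theorem}\label{bundles}
Let $M$ be a projective manifold of dimension $m$, and let $\xi \in K(M)$ have rank $r$. If $r \geq m+1$, or if $r = m$ is even, then $\xi$ is the class of a vector bundle.
\end{theorem}

\begin{remark}
On an affine variety the analogous statement follows from Serre's splitting theorem. On a projective one, general position splits off only very positive or very negative line bundles, whereas we need to split off trivial ones. The closest results known to us are those of Schwarzenberger \cite{Sc61} for surfaces and of B\u anic\u a and Putinar \cite{BP87} for threefolds.
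\end{remark}

Section~\ref{prelim} collects the results that we quote. In Section~\ref{proofs} we establish an embedding criterion, Proposition~\ref{key}, and prove Theorems~\ref{main} and~\ref{critical}. The case $r = m$ of Theorem~\ref{bundles}, which is not needed for Theorem~\ref{main}, is postponed to Section~\ref{rankm}. Corollary~\ref{universal} is proved in Section~\ref{univ} and Theorem~\ref{surfaces} in Section~\ref{dim2}. Section~\ref{final} contains some closing remarks.

\section{Preliminaries}\label{prelim}

Throughout, $M$ is a compact connected complex manifold of complex dimension $m \geq 1$.

By Whitney's theorem \cite{Wh44}, $M$ embeds smoothly in $\R^{4m}$. If $n \geq 2m+1$, any two real bundle monomorphisms $TM \to M \times \R^{2n}$ are homotopic, because the Stiefel manifold $V_{2m}(\R^{2n})$ is $2m$-connected. If $n = 2m$, they are homotopic if and only if they have the same normal Euler number; see \cite{LS59} and \cite[Section 2]{DKZ16}. We also recall that stably isomorphic topological complex vector bundles of the same rank $\geq m$ on $M$ are isomorphic.

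Let $\Gamma_n^\C$ be the groupoid of germs of local biholomorphisms of $\C^n$. We use Haefliger's theory \cite{Ha71} of $\Gamma_n^\C$-structures. Their homotopy classes are classified by a space $B\Gamma_n^\C$, and taking normal bundles gives a map $B\Gamma_n^\C \to B\GL(n, \C)$, with homotopy fiber $F\Gamma_n^\C$. The holomorphic charts of a complex $n$-manifold define a $\Gamma_n^\C$-structure whose normal bundle is the tangent bundle.

Every $\Gamma_n^\C$-structure on a manifold $V$ has a \emph{graph}. This is a manifold $W$ with a transversely holomorphic foliation $\mathcal F$ of complex codimension $n$, together with a map $g \colon V \to W$ that pulls $\mathcal F$ back to the given structure. Where the structure is defined by holomorphic charts, $g$ is smooth and transverse to $\mathcal F$.

\begin{theorem}[Landweber \cite{La74} for $i < n$, Adachi \cite{Ad79} for $i = n$]\label{LA}
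We have $\pi_i(F\Gamma_n^\C) = 0$ for all $i \leq n$.
\end{theorem}

\begin{theorem}[Gromov \cite{Gr69}, Phillips \cite{Ph70}]\label{GP}
Let $A \subset \R^{2n}$ be a compact submanifold of codimension at least two, and let $(W, \mathcal F)$ be a foliated manifold. Let $g \colon \R^{2n} \to W$ be continuous and let $u \colon T\R^{2n} \to g^*(TW/T\mathcal F)$ be a bundle epimorphism. Suppose that near $A$ the map $g$ is smooth and $u$ is induced by $Tg$. Then there is a smooth map $g' \colon \R^{2n} \to W$ that is transverse to $\mathcal F$ and equal to $g$ near $A$.
\end{theorem}

This is a case of the relative $h$-principle for open, diffeomorphism invariant relations on open manifolds \cite[Section 7.2]{EM02}. It applies because $\R^{2n} - A$ is connected and unbounded.

Now let $M$ be projective. Unless they are called topological, vector bundles are algebraic. Fix a very ample line bundle $\cO(1)$ and put $x = [\cO(1)] \in K(M)$. We use two standard consequences of a dimension count.

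\begin{itemize}
\item[(G1)] Let $S$ be a vector space of sections of a bundle. Suppose that $M$ is a finite union of locally closed subvarieties $Y$ such that the values of $S$ at each point of $Y$ form a space of dimension greater than $\dim Y$. Then a general element of $S$ has no zeros.
\item[(G2)] If $E^* \otimes F$ is globally generated and $\rk E - \rk F \geq m$, then a general morphism $E \to F$ is surjective.
\end{itemize}

In particular, for every $v \geq 0$ there is an exact sequence of vector bundles
\begin{equation}\label{Q}
0 \to \cO(-v) \to \cO^{m+1} \to Q_v \to 0.
\end{equation}
The associated Koszul complex gives $(x^v - 1)^{m+1} = 0$.

Every class in $K(M)$ has the form $[E] - j$, with $E$ a bundle and $j \geq 0$ an integer. Indeed, any bundle $F$ fits in an exact sequence $0 \to F' \to \cO(-v)^b \to F \to 0$, and then $-[F] = [F' \oplus Q_v^b] - b(m+1)$.

\section{The proofs of Theorems \ref{main} and \ref{critical}}\label{proofs}

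We start with an integrable counterpart of the embedding criterion of \cite[Section 3]{DKZ16}. The first step of the construction adapts the argument given there. The second is a relative form of the method of Haefliger and Landweber.

\begin{proposition}\label{key}
Let $M$ be a compact complex manifold, and let $f \colon M \to \R^{2n}$ be a smooth embedding with $n \geq 2m$. Then $f$ is holomorphic for some positive complex structure $\tilde J$ on $\R^{2n}$ if and only if both of the following hold:
\begin{enumerate}
\item there is a holomorphic vector bundle $\nu$ of rank $n - m$ on $M$ such that $TM \oplus \nu$ is topologically trivial;
\item $I(M) = 0$ in case $n = 2m$.
\end{enumerate}
Given such a $\nu$, one can choose $\tilde J$ so that $f$ extends to a holomorphic open embedding of a neighborhood of the zero section of $\nu$.
\end{proposition}

\begin{proof}
If $f$ is holomorphic, its normal bundle $\nu$ satisfies (1), because $\R^{2n}$ is contractible. Hence $c(\nu) = s(M)$. If $n = 2m$, then $s_m(M)$ is the normal Euler class of $f$, which is zero.

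Conversely, assume (1) and (2). We first construct an almost complex structure that is integrable near $f(M)$. Choose a smooth complex trivialization $F_0 \colon TM \oplus \nu \to \C^n = \R^{2n}$. Its restriction to $TM$ is a monomorphism with normal bundle $\nu$. If $n = 2m$, its normal Euler class is $s_m(M) = 0$. So in all cases $F_0|_{TM}$ is homotopic to $Tf$ through monomorphisms. By the homotopy lifting property, there is a smooth homotopy of real trivializations $F_t \colon TM \oplus \nu \to \R^{2n}$ with $F_1|_{TM} = Tf$.

Define a map on the total space of $\nu$ by
$$\Phi(p, v) = f(p) + F_1(v), \qquad v \in \nu_p.$$
Along the zero section the tangent bundle of this total space is $TM \oplus \nu$, and $T\Phi = F_1$. Thus $\Phi$ embeds a neighborhood of the zero section as an open set $U \supset f(M)$, and transports to $U$ a complex structure $J_U$.

Regard $J_U$ as a map from $U$ to the space of positive linear complex structures on $\R^{2n}$. Along $f(M)$ it equals $F_1 \circ i \circ F_1^{-1}$, which is homotopic to the constant map $F_0 \circ i \circ F_0^{-1}$. Therefore, if $B \subset U$ is a closed tubular neighborhood of $f(M)$, then $J_U|_B$ extends to a positive almost complex structure $J_0$ on $\R^{2n}$.

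Next we achieve integrability everywhere. The holomorphic charts of $J_U$ determine a lift to $B\Gamma_n^\C$, over $B$, of the classifying map of $(T\R^{2n}, J_0)$. The obstructions to extending this lift over $\R^{2n}$ lie in the groups
$$H^{j+1}(\R^{2n}, B; \pi_j(F\Gamma_n^\C)) \cong \tilde H^j(M; \pi_j(F\Gamma_n^\C)).$$
These vanish for $j > 2m$ by dimension, and for $j \leq 2m \leq n$ by Theorem~\ref{LA}. We obtain a $\Gamma_n^\C$-structure on $\R^{2n}$ and an isomorphism $u$ from $(T\R^{2n}, J_0)$ to its normal bundle. Over $B$ this pair is homotopic to the one defined by the charts of $J_U$. After inserting the homotopy in a collar of $\partial B$, the two pairs coincide near $f(M)$.

Let $g \colon \R^{2n} \to (W, \mathcal F)$ be the graph of this structure. Theorem~\ref{GP} gives a map $g'$ transverse to $\mathcal F$ and equal to $g$ near $f(M)$. The compositions of $g'$ with the local submersions to $\C^n$ that define $\mathcal F$ are local diffeomorphisms with holomorphic transition maps. They define a complex structure $\tilde J$ on $\R^{2n}$ which equals $J_U$ near $f(M)$. This structure has all the required properties.
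\end{proof}

From here to the end of Section~\ref{rankm}, $M$ is projective. To remove a trivial summand from a bundle we need a nowhere vanishing section, but the bundle may have no nonzero section at all. The idea is to start from the zero section and to shrink its zero locus one dimension at a time, changing the bundle but not its class.

\begin{lemma}\label{split}
If $E$ is a vector bundle of rank $e \geq m+2$, then $[E] - 1$ is the class of a vector bundle.
\end{lemma}

\begin{proof}
For $c = 0, \dots, m+1$ we construct a bundle $E_c$ with $[E_c] = [E]$, and a section $\sigma_c$ of $E_c$ whose zero scheme $Z_c$ is smooth of pure codimension $c$. For $c = m+1$ this means that $Z_c$ is empty. Take $E_0 = E$ and $\sigma_0 = 0$.

Suppose that $(E_c, \sigma_c)$ is given, with $c \leq m$. Contraction with $\sigma_c$ gives an exact sequence of coherent sheaves
$$0 \to \mathcal K \to E_c^* \to \mathcal I_{Z_c} \to 0.$$
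The fiber $\mathcal I_{Z_c} \otimes \C(p)$ has dimension $1$ if $p \notin Z_c$, and dimension $c$ if $p \in Z_c$. By right exactness of the tensor product, the image of $\mathcal K$ in the fiber of $E_c^*$ at $p$ has dimension
$$e - 1 > m \quad \text{if } p \notin Z_c, \qquad\qquad e - c > \dim Z_c \quad \text{if } p \in Z_c.$$
Choose $l \geq 1$ such that $\mathcal K(l)$ is globally generated. By (G1), a general section of $\mathcal K(l)$ has no zeros as a section of $E_c^*(l)$. It is therefore a surjection $a \colon E_c \to \cO(l)$ with $a(\sigma_c) = 0$.

Now $\sigma_c$ is a section of the subbundle $\ker a$. As $\ker a$ is locally a direct summand of $E_c$, the zero scheme of this section is still $Z_c$. Put
$$E_{c+1} = \ker a \oplus \cO(l), \qquad \sigma_{c+1} = (\sigma_c, h),$$
where $h$ is a general section of $\cO(l)$. Then $[E_{c+1}] = [E_c]$, and $Z_{c+1} = Z_c \cap \{h = 0\}$ is smooth of pure codimension $c+1$ by Bertini's theorem.

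The last section $\sigma_{m+1}$ has no zeros, so $E_{m+1}/\cO \sigma_{m+1}$ is a vector bundle of class $[E] - 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundles} for $r \geq m+1$]
Write $\xi = [E] - j$ with $j \geq 0$, and apply Lemma~\ref{split} $j$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n \geq 2m+1$. The class $n - [TM]$ has rank $n - m \geq m+1$, so it is the class of a vector bundle $\nu$. Topologically, $TM \oplus \nu$ is stably trivial of rank $n \geq m$, hence trivial. Proposition~\ref{key} now applies to any smooth embedding $M \to \R^{2n}$, and such embeddings exist by Whitney's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
Necessity was explained in the Introduction. For sufficiency, by Whitney's theorem and Proposition~\ref{key} we need a holomorphic bundle $\nu$ of rank $m$ with $TM \oplus \nu$ topologically trivial. If $m$ is even, apply Theorem~\ref{bundles} to $2m - [TM]$. If $m = 1$, take $\nu = T^*M$.

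If $m = 3$, a topological bundle $\nu$ with this property exists because $\dim_\R M = 6$. Its Chern classes $s_i(M)$ are algebraic. By \cite{BP87}, a topological complex vector bundle with algebraic Chern classes on a projective threefold admits an algebraic structure.
\end{proof}

\section{Bundles of rank $m$ and the proof of Theorem \ref{bundles}}\label{rankm}

In this section $m = 2k$ is even. The argument of Lemma~\ref{split} fails for $e = m+1$, since the map $a$ then has zeros. We proceed instead by first realizing enough self-dual classes by symplectic bundles, and then correcting these by elementary transformations. Both steps require bounds on the twists involved.

A bundle $E$ has \emph{width at most $w$} if $E(w)$ and $E^*(w)$ are globally generated. It is \emph{symplectic} if it carries a nondegenerate alternating form with values in $\cO$. A symplectic bundle is self-dual and has trivial determinant. Any bundle of the form $E \oplus E^*$ is symplectic.

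Put $y = x + x^{-1} - 2 = x^{-1}(x-1)^2$, so that $y^{k+1} = 0$. For an integer $a$, put $\phi(a) = x^a + x^{-a} - 2$. The expansion of the Chebyshev polynomials gives
\begin{equation}\label{phi}
\phi(a) = \sum_{j=1}^k \frac{2}{(2j)!}\, a^2 (a^2 - 1^2) \cdots (a^2 - (j-1)^2)\, y^j.
\end{equation}
When we speak of the coefficients of such expressions, we compute in $\Z[y]/(y^{k+1})$ before mapping to $K(M)$.

Our first lemma is in the spirit of the easier Waring problem \cite{Wr34}.

\begin{lemma}\label{waring}
There are integers $\rho > k$ and $C$, depending only on $m$, with the following property. If $S \geq 2$ is an integer and $\theta = \sum_{j=1}^k \theta_j y^j$ with $\theta_j \in \Z$ and $|\theta_j| \leq S^{2j}$, then $2\rho + \theta$ is the class of a symplectic bundle of width at most $CS$.
\end{lemma}

\begin{proof}
All implied constants depend only on $m$. Call an element \emph{small} if its coefficient of $y^j$ is $O(S^{2j})$ for every $j$. By \eqref{phi}, if $u_1, \dots, u_j = O(S)$, then $\phi(u_1) \cdots \phi(u_j)$ is small, and it equals $(u_1 \cdots u_j)^2 y^j$ modulo $y^{j+1}$.

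Consider a small element with lowest term $t y^j$, where $j \geq 1$. Write $|t| = \sum_{i=0}^{j-1} d_i S^{2i}$ with $0 \leq d_i = O(S^2)$, and write each $d_i$ as a sum of four squares. This expresses $|t|$ as a sum of $4j$ numbers $(u_1 \cdots u_j)^2$ with $u_i = O(S)$. Subtracting the corresponding products $\phi(u_1) \cdots \phi(u_j)$, taken with the sign of $t$, leaves a small element divisible by $y^{j+1}$.

After $k$ such steps, $\theta$ is a signed sum of boundedly many of these products. The identity
$$\phi(u)\phi(v) = \phi(u+v) + \phi(u-v) - 2\phi(u) - 2\phi(v)$$
then expresses $\theta$ as a sum of boundedly many terms $\pm\phi(v)$ with $0 \leq v = O(S)$.

The bundles $\cO(v) \oplus \cO(-v)$ and $Q_v \oplus Q_v^*$ are symplectic, with classes $2 + \phi(v)$ and $2m - \phi(v)$. Both have width at most $v$: by \eqref{Q} and its Koszul complex, $Q_v$ is a quotient of $\cO^{m+1}$ and $Q_v^*$ is a quotient of $\Lambda^2(\cO^{m+1})(-v)$. Take the direct sum of these bundles, and add copies of $\cO^2$ to reach a fixed rank $2\rho$.
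\end{proof}

The next lemma uses the construction of generalized null correlation bundles, cf.~\cite{Ei88}. The point of part (2) is that $a$ may exceed $l$.

\begin{lemma}\label{reduction}
Let $G$ be a symplectic bundle of width at most $l$, where $l \geq 1$.
\begin{enumerate}
\item If $\rk G \geq m+2$, then $[G] - 2 - \phi(l)$ is the class of a symplectic bundle of width at most $3l$.
\item If $\rk G = m$ and $0 \leq a \leq 2l$, then $[G] + \phi(a) - \phi(l)$ is the class of a symplectic bundle of width at most $5l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E = G$ in case (1), and $E = G \oplus \cO(a) \oplus \cO(-a)$ in case (2). Then $E(l)$ has a globally generated subbundle of rank greater than $m$, namely $G(l)$ or $G(l) \oplus \cO(a+l)$. By (G1), $E$ has a line subbundle $L \cong \cO(-l)$. The bundle $L^\perp/L$ is symplectic, of class $[E] - 2 - \phi(l)$.

As $L^\perp$ is the kernel of a surjection $E \to \cO(l)$, the Koszul complex shows that it is a quotient of $(\Lambda^2 E)(-l)$. So if $E$ has width at most $w$, the self-dual bundle $L^\perp/L$ has width at most $2w + l$. Take $w = l$ and $w = 2l$ respectively.
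\end{proof}

\begin{lemma}\label{base}
Put $\lambda = 5^{k+1}$ and fix $D > 0$. For every sufficiently large integer $N$, and every $\theta = \sum_{j=1}^k \theta_j y^j$ with $\theta_j \in \Z$ and $|\theta_j| \leq D N^{2j-1}$, the class $m + \theta$ is that of a symplectic bundle of width at most $\lambda N$.
\end{lemma}

\begin{proof}
Let $q = \rho - k$. By the Vandermonde determinant, the map
$$(\alpha_1, \dots, \alpha_k) \mapsto \Big(\sum_h \alpha_h^{2j}\Big)_{j = 1, \dots, k}$$
is a local diffeomorphism at $(5, 5^2, \dots, 5^k)$. Hence we can fix $\epsilon > 0$ with $3^{q+1}\epsilon \leq 5$, and real numbers $\alpha_h \in [0, 2 \cdot 5^h]$, such that
\begin{equation}\label{moments}
\sum_{h=1}^k \alpha_h^{2j} = \sum_{h=1}^k (5^h)^{2j} + \sum_{i=1}^q (3^i \epsilon)^{2j} \qquad (j = 1, \dots, k).
\end{equation}
Put $l_i = 3^i \lfloor \epsilon N \rfloor$, $l'_h = 5^h N$, $a_h = \lfloor \alpha_h N \rfloor$, and
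$$\delta = \sum_{h=1}^k \big(\phi(a_h) - \phi(l'_h)\big) - \sum_{i=1}^q \phi(l_i).$$
By \eqref{phi} and \eqref{moments}, the terms of order $N^{2j}$ cancel in the coefficient of $y^j$ in $\delta$. So this coefficient is $O(N^{2j-1})$.

Since $2j \leq m$, Lemma~\ref{waring} applies to $\theta - \delta$ with $S = O(N^{1 - 1/m})$. It gives a symplectic bundle of class $2\rho + \theta - \delta$, whose width is at most $l_1$ when $N$ is large.

Apply Lemma~\ref{reduction}(1) with $l = l_1, \dots, l_q$ in turn, which is possible because $l_{i+1} = 3 l_i$. The result has rank $m$ and width at most $3l_q \leq l'_1$. Then apply Lemma~\ref{reduction}(2) with $(l, a) = (l'_1, a_1), \dots, (l'_k, a_k)$ in turn. The final bundle has class $2\rho - 2q + \theta = m + \theta$ and width at most $5 l'_k = \lambda N$.
\end{proof}

The corrections are a version of Maruyama's elementary transformations \cite{Ma73}.

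\begin{lemma}\label{elementary}
Let $V$ be a bundle of rank $m$ and width at most $l$, where $l \geq 1$. Let $U$ be a bundle such that $U^*$ is globally generated. Then there are bundles $V^+$ and $V^-$ with $\det V^\pm \cong \det V \otimes (\det U)^{\pm 1}$ and
$$[V^+] = [V] + x^l([U] - \rk U), \qquad [V^-] = [V] + x^{-l}([U^*] - \rk U).$$
If $\det V^\pm$ has width at most $l$, then $V^\pm$ has width at most $ml$.
\end{lemma}

\begin{proof}
By (G2) there is a surjection $V \oplus U(l) \to \cO(l)^{\rk U}$. Its kernel $V^+$ has the stated class and determinant. The bundle $(V^+)^*(l)$ is a quotient of $V^*(l) \oplus U^*$, so it is globally generated. The bound on the width now follows from $V^+ \cong \Lambda^{m-1}(V^+)^* \otimes \det V^+$. Finally, put $V^- = ((V^*)^+)^*$.
\end{proof}

\begin{lemma}\label{nodes}
For every $p \geq 1$ there is a finite sequence of integers $p_i$, with $p_1 \geq p$ and $p_{i+1} \geq m p_i$, such that the powers $X^{p_i}$ generate the additive group of $R = \Z[X]/(X-1)^{m+1}$.
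\end{lemma}

\begin{proof}
Choose $p_1, \dots, p_{m+1}$ satisfying the inequalities. By the Vandermonde determinant, the corresponding powers generate a subgroup of finite index $d$. The unit $X$ has finite order in the finite ring $R/dR$. So we can continue the sequence with $m+1$ arbitrarily large exponents whose powers are congruent to $1, X, \dots, X^m$ modulo $dR$. The subgroup generated by all these powers contains $dR$ and maps onto $R/dR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundles} for $r = m$]
Put $\zeta = \xi - m$. Choose a sequence $(p_i)$ as in Lemma~\ref{nodes} with $p_1 \geq \lambda$, and a second such sequence $(p'_j)$ with $p'_1 \geq m \max_i p_i$. There are integers $g_i$ and $e_j$ such that, in $R$,
\begin{equation}\label{interpolation}
\sum_i g_i X^{p_i} = 1, \qquad \sum_i X^{p_i} = \sum_j e_j X^{p'_j}.
\end{equation}
Choose bundles $E_i$ with $[E_i] - \rk E_i = -g_i \zeta$. Then choose $b, d \geq 1$ such that there are exact sequences $0 \to U_i \to \cO(-d)^b \to E_i \to 0$ for all $i$. Each $U_i^*$ is globally generated, and
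$$[U_i] - \rk U_i = g_i \zeta - \eta, \qquad \text{where } \eta = b(1 - x^{-d}).$$
Put also $U'_j = \cO(-d)^{b|e_j|}$. All these data are now fixed.

Let $N$ be a large integer. Since $(x^N - 1)^{m+1} = 0$, we may substitute $X = x^N$ in \eqref{interpolation}. This gives
\begin{equation}\label{zeta}
\zeta = \sum_i x^{p_i N}([U_i] - \rk U_i) + \sum_j e_j\, \eta\, x^{p'_j N}.
\end{equation}
If $e_j \leq 0$, the $j$-th term of the second sum is $x^{p'_j N}([U'_j] - \rk U'_j)$. If $e_j > 0$, it is
$$x^{-p'_j N}([U_j'^*] - \rk U'_j) + b e_j \big(\phi(p'_j N) - \phi(p'_j N - d)\big).$$
Define
$$\theta = \sum_{e_j > 0} b e_j \big(\phi(p'_j N) - \phi(p'_j N - d)\big).$$
By \eqref{phi}, the coefficient of $y^h$ in $\theta$ is $O(N^{2h-1})$. So Lemma~\ref{base} gives a bundle of class $m + \theta$, with trivial determinant and width at most $\lambda N \leq p_1 N$.

Starting from this bundle, apply Lemma~\ref{elementary} repeatedly, in increasing order of $l$. First use $(l, U) = (p_i N, U_i)$ with the sign $+$. Then use $(l, U) = (p'_j N, U'_j)$, with the sign $+$ if $e_j < 0$ and the sign $-$ if $e_j > 0$, skipping the indices with $e_j = 0$. The determinants that occur do not depend on $N$, so they have width at most $N$ when $N$ is large. Each step therefore produces a bundle of width at most $ml$, which does not exceed the next value of $l$. Thus every step is allowed. By \eqref{zeta}, the last bundle has class $m + \zeta = \xi$.
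\end{proof}

\section{A universal complex structure and the proof of Corollary \ref{universal}}\label{univ}

By (G2) there is a surjection $\cO^{3m+2} \to \cO(1)^{2m+2}$ on $\CP^m$. Its kernel $F$ has rank $m$. Put $\nu = \cO(1)^{m+1} \oplus F$. The Euler sequence gives $[T\CP^m] = (m+1)x - 1$, hence $[T\CP^m] + [\nu] = 3m+1$. So $T\CP^m \oplus \nu$ is topologically trivial. By Proposition~\ref{key}, a neighborhood $\Omega$ of the zero section of $\nu$ embeds holomorphically in $(\R^{6m+2}, \tilde J)$ for some complex structure $\tilde J$.

Now let $M$ be any projective manifold of dimension at most $m$. By general projection, $M$ embeds in $\CP^{2m+1}$, where it is disjoint from a general linear subspace of dimension $m$. The complement of this subspace is the total space of $\cO(1)^{m+1}$ over $\CP^m$. Thus $M$ embeds holomorphically in the total space of $\nu$. Since $M$ is compact, multiplying the fibers by a small nonzero constant moves it into $\Omega$. This proves Corollary~\ref{universal}.

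\section{Complex surfaces in $\R^8$ and $\R^{10}$}\label{dim2}

The obstruction in Theorem~\ref{surfaces} comes from the following inequality.

\begin{theorem}[B\u anic\u a--Le Potier \cite{BL87}]\label{BL}
Every holomorphic vector bundle $E$ of rank $r$ on a non-projective compact complex surface satisfies $2r\, c_2(E) - (r-1)\, c_1(E)^2 \geq 0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
Write $c_i = c_i(M)$, and note that $s_2(M) = c_1^2 - c_2$. If $M$ is projective, all the assertions follow from Theorems~\ref{main} and~\ref{critical}. So assume that $M$ is not projective. Then $c_1^2 \leq 0$, because a surface carrying a line bundle of positive square is projective. Moreover $c_2 \geq 0$ by the Enriques--Kodaira classification. See \cite[Chapters IV and VI]{BHPV} for both facts.

Suppose that $M$ embeds holomorphically in $(\R^{2n}, \tilde J)$. Its normal bundle $\nu$ is holomorphic of rank $r = n - 2 \geq 1$, with $c_1(\nu) = -c_1$ and $c_2(\nu) = c_1^2 - c_2$. Theorem~\ref{BL} gives
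$$(r+1)\, c_1^2 - 2r\, c_2 \geq 0,$$
which forces $c_1^2 = c_2 = 0$.

Conversely, suppose that $c_1^2 = c_2 = 0$, so that $I(M) = 0$. For $n \geq 4$ put $\nu = \Lambda^2 T^*M \oplus \cO^{n-3}$. Then
$$c(TM \oplus \nu) = (1 + c_1 + c_2)(1 - c_1) = 1.$$
Topological complex vector bundles on a four-manifold are classified by their rank and Chern classes, so $TM \oplus \nu$ is topologically trivial. Proposition~\ref{key} gives holomorphic embeddings in both $\R^8$ and $\R^{10}$.
\end{proof}

\section{Final remarks}\label{final}

\begin{enumerate}
\item Proposition~\ref{key} also applies to many non-projective manifolds. If $TM$ is topologically trivial as a complex bundle, for instance if $M$ is a complex torus, we can take $\nu = \cO^m$ and obtain a holomorphic embedding in $\R^{4m}$. For complex tori this makes the ambient structure in the embedding theorem of \cite{DV10} integrable.

\item The algebraic and topological $K$-groups of $\CP^m$ coincide. So Theorem~\ref{bundles} implies that every topological complex vector bundle of rank at least $m+1$ on $\CP^m$ admits a holomorphic structure, and that the same holds in rank $m$ when $m$ is even.

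\item The parity of $m$ enters only through Theorem~\ref{bundles}, whose proof in rank $m$ uses symplectic bundles of that rank. Thus the conclusion of Theorem~\ref{critical} holds in every dimension for those $M$ on which $2m - [TM]$ is the class of a vector bundle. By (G2), this includes all $M$ such that $TM$ or $T^*M$ is globally generated. The general case of odd $m \geq 5$ remains open.
\end{enumerate}

\end{document}
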